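\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\set}[1]{[\![#1]\!]}

\title{Achieving the Uniform Rate Region of Almost Every Interference Network with the Optimal Scaling Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
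We study how fast polar codes approach the rate region of a network with $m$ users and $K$ receivers, each of which decodes a subset of the users. Existing schemes reconcile the receivers by linking many blocks of equal length. Even with the best single-user polar codes, their analysis requires block length about $\delta^{-3}$ for a gap $\delta$, whereas random codes need $\delta^{-2}$. We show that this penalty can be removed for almost every network. For all $m$ and $K$ and all channels outside a set of measure zero, every point of the uniform rate region is approached with gap $N^{-\rho}$, error probability $\exp(-N^{\pi})$ and complexity $O(N\log N)$ whenever $\pi+2\rho<1$. This trade-off cannot be improved even for one user. Scaling exponent $2$ is likewise obtained for any other fixed input distribution. The construction is a chain whose blocks first grow and then shrink geometrically, and it applies whenever the tight constraints of different receivers are linearly independent. For two receivers we also treat optimized input distributions, where this condition may fail. For almost every interference channel, the entire Han--Kobayashi region is achieved with scaling exponent $5/2$, and the same holds for the capacity region of almost every two-receiver compound multiple access channel.
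\end{abstract}

\begin{IEEEkeywords}
polar code, interference network, multiple access channel, scaling exponent, chaining
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{olar} codes \cite{Arikan} approach the capacity of a point-to-point channel at a polynomial speed \cite{GX,HAU}. The speed is measured by the scaling exponent $\mu$: a gap $\delta$ to capacity is reached at block length about $\delta^{-\mu}$. No code has $\mu<2$ on a channel of positive dispersion \cite{PPV}. Polar codes with large kernels bring $\mu$ arbitrarily close to $2$ at complexity $O(N\log N)$ \cite{GRY,WD}.

For a multiple access channel (MAC), polar codes were introduced in \cite{STY,AT}. Building on the monotone chain rules of \cite{Arikan2}, Mahdavifar, El-Khamy, Lee and Kang \cite{MELK} achieved the whole uniform rate region for any number of users. They also proposed their codes as a component for networks with several receivers. Such networks were treated by Wang and \c{S}a\c{s}o\u{g}lu \cite{WS}, who achieved the Han--Kobayashi region \cite{HK} of the interference channel.

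A second receiver brings a new difficulty. Different receivers need different frozen bits, and the sender cannot afford to freeze them all. The known remedies link $T$ blocks of equal length, so that only about one block is wasted \cite{HU,SW,WS,MHSU}. The gap is then of order
\begin{equation}\label{eq:old}
\frac1T+\Bigl(\frac TN\Bigr)^{1/\mu},
\end{equation}
which is at best $N^{-1/(\mu+1)}$. Thus optimal single-user codes yield scaling exponent $3$ in a network, while random codes with joint decoding retain exponent $2$.

We prove two results. The first concerns a fixed input distribution. Call a rate point \emph{transversal} if the constraints that are tight at different receivers are linearly independent. We show that a transversal point is achieved with the scaling exponent of the underlying single-user codes, for any number of users and receivers (Theorem~\ref{thm:trans}). For almost every network, every point is transversal. This gives the optimal exponent $2$, and for uniform binary inputs the optimal trade-off between gap and error probability (Corollary~\ref{cor:main}).

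The second result concerns regions defined as a union over input distributions. Optimizing the distribution tends to equalize constraints of different receivers, so boundary points need not be transversal. We show that, for almost every channel with two receivers, all these points are achieved with exponent $\mu+\frac12$ (Theorem~\ref{thm:ties} and Lemma~\ref{lem:sard}). This covers the whole Han--Kobayashi region (Corollary~\ref{cor:HK}).

Both results come from making the blocks of the chain unequal. If a receiver needs fewer syndrome bits per symbol than the others in the part of the chain where it starts, then each block it decodes unlocks a longer one. The wasted block can then be tiny, and $O(\log N)$ blocks fill the whole length. Transversality lets us create this imbalance at no cost in rate.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:chain} develops the geometric chain, and Section~\ref{sec:enc} turns it into a channel code. The two results are proved in Sections~\ref{sec:trans} and~\ref{sec:ties}. Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conc} lists what remains open.

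\section{Preliminaries}\label{sec:prelim}

\subsection{Notation Convention}

We write $\set{m}=\{1,\dots,m\}$. The input of user $j$ is $X[j]$, and $X[\cJ]$ collects the inputs of the users in $\cJ$. For $\bR\in\R^m$, let $R(\cJ)=\sum_{j\in\cJ}R_j$. The indicator vector of $\cJ$ is $\one_\cJ$, the all-ones vector is $\one$, and vector inequalities hold coordinatewise. All alphabets are finite and information is measured in bits.

The block length is $N$, and $\tO$ hides powers of $\log N$. Implied constants may depend on the network, the input distribution, the target rates and the chosen exponents, but not on $N$. Complexity counts arithmetic operations. ``Almost every'' refers to Lebesgue measure on transition matrices with given alphabets, each output alphabet having at least two letters.

\subsection{Polar Codes}

By a polar code we mean a coset of a binary linear code, obtained by freezing coordinates of an invertible linear transform of length $n$. The transform, its inverse and the decoder each take $O(n\log n)$ operations. We use the following published results, where $W$ is a binary-input memoryless symmetric channel of capacity $I(W)$.

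\begin{theorem}\label{thm:cited}
(a) \cite[Thm.~1]{GRY} For every $\alpha>0$ there are $\ell$ and $\gamma>0$ such that, for every $W$ and every large power $n$ of $\ell$, some polar code has rate at least $I(W)-O(n^{-1/2+\alpha})$ and error probability at most $\exp(-n^{\gamma})$. The constants depend only on $\alpha$.

(b) \cite[Thm.~1]{WD} For every $W$ and $\pi,\rho>0$ with $\pi+2\rho<1$ there is $\ell$ such that, for every large power $n$ of $\ell$, some polar code has rate at least $I(W)-n^{-\rho}$ and error probability at most $\exp(-n^{\pi})$.
\end{theorem}

We need these codes in source coding form and at all lengths. A \emph{binary source} is a pair $(X,Y)$ in which $X$ is a uniform bit. Let $\frac12\le\beta<1$, $\sigma=\sigma(N)\ge1$ and $\epsilon=\epsilon(N)$. A family of binary sources has a \emph{$(\beta,\sigma,\epsilon)$-supply} if the following holds for all large $N$, uniformly over its members and over $n\le N$. There are an invertible linear map $G$ on $\F_2^n$ and an integer
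\[
r\le nH(X|Y)+O(n^\beta+\sigma)
\]
such that $n$ independent samples $X_1^n$ can be recovered, with error probability at most $\epsilon$, from $Y_1^n$ and the first $r$ coordinates of $GX_1^n$. Moreover $G$, $G^{-1}$ and the decoder take $O(n\log N)$ operations.

\begin{lemma}\label{lem:supply}
(a) For $0<\alpha<\frac12$ there is $\gamma>0$ such that the family of all binary sources has a $(\frac12+\alpha,N^{1/4},\exp(-N^\gamma))$-supply.

(b) If $\pi,\rho>0$ and $\pi+2\rho<1$, every finite family has a $(\frac12,N^{1-\rho},\exp(-N^\pi))$-supply.
\end{lemma}

The proof is in the Appendix. No other property of polar codes is used.

\subsection{The Rate Region}

A network has inputs $X[1],\dots,X[m]$ and outputs $Y[1],\dots,Y[K]$. Receiver $k$ sees a memoryless channel $W_k$ and must decode the users in $\cD_k\subseteq\set{m}$. Every user lies in some $\cD_k$. An \emph{input distribution} $\theta$ consists of the law of a time-sharing variable $Q$ and the laws of the inputs given $Q$, the inputs being conditionally independent. For $\cJ\subseteq\cD_k$, put
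\[
f_k(\cJ)=I\bigl(X[\cJ];Y[k]\bigm|X[\cD_k\setminus\cJ],Q\bigr).
\]
Each $f_k$ is submodular. The region $\cR(\theta)$ consists of all $\bR\ge0$ with
\begin{equation}\label{eq:region}
R(\cJ)\le f_k(\cJ),\qquad k\in\set{K},\ \cJ\subseteq\cD_k .
\end{equation}
For uniform binary inputs and constant $Q$, it is the \emph{uniform rate region}. The case $K=1$ is the one studied in \cite{MELK}. Taking the union over the admissible decoding sets gives the best rates attainable by random point-to-point codes \cite{BEK}.

Given $\bR\in\cR(\theta)$, call user $j$ \emph{active} if $R_j>0$. A set $\cJ\subseteq\cD_k$ of active users is \emph{tight at $k$} if \eqref{eq:region} holds with equality. Let
\[
\cL_k=\operatorname{span}\{\one_\cJ:\cJ\text{ is tight at }k\}.
\]
The point $\bR$ is \emph{transversal} if the sum $\cL_1+\dots+\cL_K$ is direct. Dependencies among the constraints of a single receiver are allowed.

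An inactive user sends a sequence drawn from its distribution and revealed in advance. Receivers that should decode it append it to their outputs, and the others treat it as noise. This does not change $f_k$ on sets of active users. In the constructions we therefore assume that all users are active.

We say that $\bR$ is \emph{achieved with scaling exponent $\mu$} if for every $\alpha>0$ there are $\gamma>0$ and codes of every large length $N$ with rates at least $R_j-N^{-1/\mu+\alpha}$, average error probability at most $\exp(-N^\gamma)$, and encoding and decoding complexity $\tO(N)$.

\section{Geometric Chaining: Framework and Example}\label{sec:chain}

\subsection{Syndrome Codes}

In each channel use, user $j$ generates $X[j]$ from $Q$ and a uniform word $V[j]\in\F_2^w$. The sequence of values of $Q$ is known to everyone. For uniform binary inputs we take $w=2$ and let $X[j]$ be the first bit. The unused bit ensures that $R_j<w$. In general we take $w=\lceil2\log_2N\rceil$ and, for each value of $Q$, assign an interval of words to each letter. This matches the probabilities within $N^{-2}$, and hence changes each $f_k(\cJ)$ by $O(1/N)$, uniformly in $\theta$. Again $R_j<w$ for large $N$.

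A \emph{syndrome code} of length $n$ consists of linear maps $H_j:\F_2^{wn}\to\F_2^{r_j}$, one for each user. It \emph{serves} receiver $k$ if that receiver can recover the words $V_1^n[j]$, $j\in\cD_k$, from its outputs and the syndromes $H_jV_1^n[j]$, $j\in\cD_k$. The error probability is taken over independent uniform words, and the complexity includes computing the syndromes. The code has \emph{rate $\bR$ with excess $E$} if
\begin{equation}\label{eq:excess}
n(w-R_j)\le r_j\le n(w-R_j)+E,\qquad j\in\set{m}.
\end{equation}
It is \emph{elementary} if each $H_j$ consists of the first $r_j$ rows of an invertible map $G_j$, where $G_j$ and $G_j^{-1}$ take $O(wn\log N)$ operations.

Let $\cR_k(\theta)$ be the set of points in $[0,w]^m$ that satisfy the constraints \eqref{eq:region} of receiver $k$ alone.

\begin{lemma}\label{lem:one}
Assume a $(\beta,\sigma,\epsilon)$-supply. For every $\bR\in\cR_k(\theta)$ and $n\le N$ there is an elementary syndrome code serving $k$, with rate $\bR$, excess $O(w(n^\beta+\sigma))$, error probability $O(w\epsilon)$ and complexity $O(wn\log N)$.
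\end{lemma}
\begin{IEEEproof}
After subtracting $O(1/N)$ from each coordinate, $\bR$ satisfies the constraints of receiver $k$ for the quantized distribution. By polymatroid theory \cite{Edmonds}, its restriction to $\cD_k$ is then dominated by a convex combination of at most $m$ corner points. Divide the $n$ positions into segments in these proportions, up to rounding.

In each segment, decode the users in the order of its corner point, and decode each user one bit-plane at a time. Every plane is a binary source whose side information consists of $Y[k]$, $Q$ and the planes decoded before it. Use a code from the supply for each plane. By the chain rule, the conditional entropies of the planes of user $j$ add up to $w$ minus its rate at that corner. Summing over the segments gives the upper bound in \eqref{eq:excess}, and the union bound gives the error probability.

Let $G_j$ be the direct sum of the maps used for user $j$, with the syndrome coordinates listed first. For $j\notin\cD_k$, take the identity and an empty syndrome. If the lower bound in \eqref{eq:excess} fails, add further rows of $G_j$, which is possible because $R_j\ge0$.
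\end{IEEEproof}

\subsection{Chaining Two Codes}

Divide the positions into blocks $t=1,\dots,T$. Suppose that each block carries two syndrome codes on the same words. The \emph{forward} codes serve one set of receivers and the \emph{backward} codes serve another.

Fix a user. Let $A_t$ and $B_t$ be its forward and backward syndromes in block $t$, of lengths $a_t$ and $b_t$. Choose an integer $D$ such that
\begin{equation}\label{eq:queue}
\sum_{s\le t}a_s\le D+\sum_{s<t}b_s,\qquad t\in\set{T}.
\end{equation}
The syndrome of this user in the \emph{chain} is
\begin{equation}\label{eq:chain}
S=(A_1,\dots,A_T,0,\dots,0)\oplus(0^D,B_1,\dots,B_T),
\end{equation}
a string of length $D+\sum_tb_t$.

\begin{lemma}\label{lem:chain}
The chain serves both sets of receivers. Its error probability is at most the sum of those of its component codes, and its complexity is of the order of the sum of theirs and the length of $S$.
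\end{lemma}
\begin{IEEEproof}
A forward receiver decodes the blocks in increasing order. By \eqref{eq:queue}, the bits added to $A_t$ in \eqref{eq:chain} are zeros or belong to $B_1,\dots,B_{t-1}$. For each user in its decoding set, the receiver computes these bits from the blocks already decoded. It thereby obtains $A_t$ for these users and decodes block $t$.

A backward receiver uses decreasing order. By \eqref{eq:queue} again, the bits added to $B_t$ are zeros or belong to $A_{t+1},\dots,A_T$, which it can compute. In either case, an error requires that some component decoder fail on its correct syndromes.
\end{IEEEproof}

The next lemma chooses the block lengths so that $D$ is small.

\begin{lemma}\label{lem:geo}
Let $0<\Delta\le1$ and $g=\Delta/w$. Suppose that $\bF^\pm,\bB^\pm\in[0,w]^m$ satisfy
\begin{equation}\label{eq:FB}
\bF^++\bF^-=\bB^++\bB^-=2\bR,\qquad \bF^+-\bB^+\ge\Delta\one .
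\end{equation}
For every even $n$, the two halves of $\set{n}$ can be divided into blocks of lengths $n_1,\dots,n_T$ such that
\begin{equation}\label{eq:lengths}
T=O(g^{-1}\log n),\qquad \sum_tn_t^\beta=O(g^{\beta-1}n^\beta+T),
\end{equation}
and the following holds. Let the forward and backward codes have rates $\bF^+,\bB^+$ in the first half and $\bF^-,\bB^-$ in the second, and let $E$ be the sum of all their excesses. Then they form a chain of rate $\bR$ with excess at most $E+w+1$.
\end{lemma}
\begin{IEEEproof}
Write $M_t=n_1+\dots+n_t$. In the first half let
\[
n_t=1+\lfloor gM_{t-1}\rfloor,
\]
shortening the last block so that the total is $n/2$. Let the second half be the mirror image of the first. Before the shortened block we have $M_t\ge(1+g)M_{t-1}$, which bounds $T$. Also $n_t^\beta\le1+(gM_{t-1})^\beta$, so
\[
\sum_tn_t^\beta\le T+2(gn)^\beta\sum_{i\ge0}(1+g)^{-\beta i}.
\]
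This proves \eqref{eq:lengths}.

Fix a user $j$. Let $\bar a_t=n_t(w-F_j^\pm)$ and $\bar b_t=n_t(w-B_j^\pm)$ be the syndrome lengths without excess. For $t$ in the first half,
\[
\sum_{s\le t}\bar a_s-\sum_{s<t}\bar b_s\le wn_t-\Delta M_{t-1}\le w .
\]
By \eqref{eq:FB}, $\sum_s\bar a_s=\sum_s\bar b_s=n(w-R_j)$ and $\bB^--\bF^-\ge\Delta\one$. Hence, for $t$ in the second half,
\begin{align*}
\sum_{s\le t}\bar a_s-\sum_{s<t}\bar b_s
&=\bar b_t+\sum_{s>t}(\bar b_s-\bar a_s)\\
&\le wn_t-\Delta\sum_{s>t}n_s\le w .
\end{align*}
Let $E_F$ be the total excess of the forward codes. Since $b_s\ge\bar b_s$, condition \eqref{eq:queue} holds with $D=\lceil w+E_F\rceil$. The length $D+\sum_tb_t$ lies between $n(w-R_j)$ and $n(w-R_j)+E+w+1$.
\end{IEEEproof}

\subsection{An Example with Two Users}

Let $\cD_1=\{1\}$ and $\cD_2=\{1,2\}$. Suppose that the only tight constraints are $R_1=f_1(\{1\})$ and $R_1+R_2=f_2(\{1,2\})$. Both receivers must make full use of the code of user~1, so neither has any rate to spare. Let receiver~2 decode forward and receiver~1 backward, with
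\[
\bF^\pm=\bR\pm\Delta(1,-1),\qquad \bB^\pm=\bR\pm\Delta(0,-2).
\]
For a small constant $\Delta$, the points $\bF^\pm$ lie on the dominant face of receiver~2. The points $\bB^\pm$ satisfy the constraint of receiver~1, which does not involve user~2. Since $\bF^+-\bB^+=\Delta(1,1)$, Lemma~\ref{lem:geo} applies. For uniform binary inputs it gives a chain of $O(\log N)$ blocks with excess $O(N^\beta+\sigma\log N)$.

\section{Chained Codes: Encoding and Decoding}\label{sec:enc}

In a channel code the syndrome must be known to the receivers. We freeze nearly all of it and transmit the short remainder.

\begin{lemma}\label{lem:channel}
Assume a $(\beta,\sigma,\epsilon)$-supply. Consider a syndrome code of length $n\le N$ that serves all receivers, with rate $\bR$, excess $E$ and error probability $e$, where $\sigma\le E=o(N)$. Suppose that it is elementary, or is a chain as in Lemma~\ref{lem:geo} with elementary forward codes. Then there is a channel code of length $n+O(E)$ with at least $nR_j-E$ message bits for user $j$ and error probability $e+O(\epsilon)$. The additional complexity is $O(wN\log N)$.
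\end{lemma}
\begin{IEEEproof}
Consider a chain and fix a user $j$. Call the first $\sum_ta_t$ bits of $S$ the \emph{head} and the rest the \emph{tail}. By \eqref{eq:excess} and \eqref{eq:FB}, the head has at least $n(w-R_j)$ bits. So the tail has at most $E$ bits.

Freeze the head to a uniformly random value known to everyone. The encoder processes the blocks in increasing order. As in Lemma~\ref{lem:chain}, the head and the earlier blocks determine the required value of $A_t$. The encoder fills the other $wn_t-a_t$ coordinates with message bits and applies the inverse map of the elementary code. It then computes $B_t$ and continues. The number of message bits is $wn-\sum_ta_t\ge nR_j-E$.

This is a bijection from pairs (head, message) to words. The words of all users are therefore independent and uniform, as assumed in the analysis of the syndrome code. A receiver that learns the tails of its users knows their syndromes. It recovers their words and reads off their messages. For an elementary code the same argument applies with an empty tail.

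It remains to deliver the tails. Let $j\in\cD_k$. Since $j$ is active, $f_k(\{j\})>0$. So for some fixed letters of the other users, two letters of user $j$ give different laws of $Y[k]$. Choosing uniformly between these letters defines a binary source with $H(X|Y)<1$. Take a code for it from the supply, of length $\lceil cE\rceil$. For a large constant $c$, at least $E$ coordinates lie outside its syndrome. Freeze that syndrome at random, and place the tail in the other coordinates, added to a known random string. This delivers the tail with error probability at most $\epsilon$. Doing so for every pair $(j,k)$ takes $O(E)$ channel uses.

Finally, fix all shared random quantities to values for which the error probability is at most its average.
\end{IEEEproof}

\section{Achievable Points of a Fixed Rate Region}\label{sec:trans}

We now add the receivers one at a time. The chain serving the first $k-1$ receivers becomes the backward code of a new chain, in which receiver $k$ decodes forward.

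\begin{theorem}\label{thm:trans}
Let $\bR\in\cR(\theta)$ be transversal, and assume a $(\beta,\sigma,\epsilon)$-supply for all binary sources. Then there are codes of length $N$ with rates at least
\[
R_j-\tO\bigl((N^\beta+\sigma)/N\bigr),
\]
error probability $\tO(\epsilon)$ and complexity $\tO(N)$.

For uniform binary inputs, a supply is needed only for a finite family of sources. In that case the loss in rate is $O((N^\beta+\sigma\log^{K-1}N)/N)$ and the complexity is $O(N\log N)$.
\end{theorem}
\begin{IEEEproof}
Put $\cV_k=(\cL_1+\dots+\cL_k)^\perp$. We prove the following claim by induction on $k$.

\emph{There is $\eta_k>0$, independent of $N$, such that for all $u\in\cV_k$ with $\|u\|\le\eta_k$ and all $n\le N$, some syndrome code of length $n$ serves receivers $1,\dots,k$ with rate $\bR+u$, excess $\tO(n^\beta+\sigma)$, error probability $\tO(\epsilon)$ and complexity $O(wn\log N)$.}

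First observe that
\begin{equation}\label{eq:face}
\bR+u\in\cR_k(\theta)\quad\text{for all small }u\in\cL_k^\perp .
\end{equation}
Indeed, the tight constraints of receiver $k$ remain equalities, the others remain strict, and $0<R_j<w$. For $k=1$, the claim follows from \eqref{eq:face} and Lemma~\ref{lem:one}.

Let $k>1$. By transversality, $\cL_k$ meets $\cL_1+\dots+\cL_{k-1}$ only in zero. Taking orthogonal complements gives
\[
\cL_k^\perp+\cV_{k-1}=\R^m .
\]
So we can write $\one=p-q$ with $p\in\cL_k^\perp$ and $q\in\cV_{k-1}$. For $u\in\cV_k$, set
\[
\bF^\pm=\bR+u\pm\Delta p,\qquad \bB^\pm=\bR+u\pm\Delta q .
\]
These points satisfy \eqref{eq:FB} with $\bR+u$ in place of $\bR$. Choose the constants $\Delta$ and $\eta_k$ so small that, whenever $\|u\|\le\eta_k$, we have $\bF^\pm\in\cR_k(\theta)$, $\bB^\pm\in[0,w]^m$ and $\|u\pm\Delta q\|\le\eta_{k-1}$. This is possible by \eqref{eq:face}.

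Lemma~\ref{lem:one} provides elementary forward codes that serve receiver $k$ at rates $\bF^\pm$. Since $u\pm\Delta q\in\cV_{k-1}$, the induction hypothesis provides backward codes that serve receivers $1,\dots,k-1$ at rates $\bB^\pm$. Chain them by Lemma~\ref{lem:geo}. If $n$ is odd, append the words in the last position to the syndromes, which adds at most $w$ to the excess. As $1/g=O(w)$, the bounds \eqref{eq:lengths} show that the excess is
\[
\tO\Bigl(w+\sum_t(n_t^\beta+\sigma)\Bigr)=\tO(n^\beta+\sigma).
\]
Lemma~\ref{lem:chain} gives the error probability and the complexity. This proves the claim.

For uniform binary inputs, $w$ and $g$ are constants and $T=O(\log N)$. The same induction then gives excess $O(n^\beta+\sigma\log^{k-1}N)$. The sources used in Lemmas~\ref{lem:one} and~\ref{lem:channel} form a finite family that does not depend on $N$.

Take $k=K$ and $u=0$, and let $E$ be the resulting bound on the excess at length $N$. We may assume that $E$ is a sufficiently small fraction of $N$, since otherwise codes of rate zero satisfy the theorem. The construction of Lemma~\ref{lem:channel}, with an even $n=N-O(E)$, completes the proof.
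\end{IEEEproof}

\begin{lemma}\label{lem:generic}
Fix the alphabets, the decoding sets and $\theta$. For almost every $(W_1,\dots,W_K)$, every point of $\cR(\theta)$ is transversal.
\end{lemma}
\begin{IEEEproof}
An active user has $H(X[j]\mid Q)>0$, so we consider only sets of such users. There are finitely many possibilities for the $K$ families of tight sets. Fix one whose spans are dependent. Choose coefficients $\lambda_{k,\cJ}$ on these families such that the vectors $v_k=\sum_\cJ\lambda_{k,\cJ}\one_\cJ$ sum to zero and are not all zero. If some point $\bR$ has these tight sets, then
\[
\Phi(W_1,\dots,W_K):=\sum_{k,\cJ}\lambda_{k,\cJ}f_k(\cJ)=\sum_k\langle v_k,\bR\rangle=0 .
\]

The function $\Phi$ is real analytic on the connected open set of channels with positive entries. It suffices to show that it is not identically zero there. Choose $k$ and $j$ with $v_k(j)\ne0$. Let $W_k$ depend only on $X[j]$, with distinct output laws for distinct letters, and let every other output be independent of the inputs. Then $f_k(\cJ)$ equals $I(X[j];Y[k]\mid Q)>0$ if $j\in\cJ$, and is zero otherwise. Hence $\Phi=v_k(j)\,I(X[j];Y[k]\mid Q)\ne0$.
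\end{IEEEproof}

\begin{corollary}\label{cor:main}
Fix $m$, $K$, the alphabets and the decoding sets.

(a) For each $\theta$ and almost every network, every point of $\cR(\theta)$ is achieved with scaling exponent $2$.

(b) For almost every binary-input network, every point $\bR$ of the uniform rate region, and all $\pi,\rho>0$ with $\pi+2\rho<1$, there are codes of every large length $N$ with rates at least $R_j-N^{-\rho}$, error probability at most $\exp(-N^\pi)$, and encoding and decoding complexity $O(N\log N)$.

In any network, both conclusions hold at every transversal point.
\end{corollary}
\begin{IEEEproof}
Combine Lemma~\ref{lem:supply}, Theorem~\ref{thm:trans} and Lemma~\ref{lem:generic}. To absorb the logarithmic factors, start from a slightly smaller $\alpha$ in (a) and slightly larger $\pi,\rho$ in (b).
\end{IEEEproof}

\noindent\textbf{Remark.}
Neither conclusion can be improved in general. Already for one symmetric channel of positive dispersion, an exponent below $2$ and a pair with $\pi+2\rho>1$ are impossible at any complexity \cite{PPV}, \cite[Prop.~2]{WD}.

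\section{Optimized Input Distributions}\label{sec:ties}

The exceptional set in Lemma~\ref{lem:generic} depends on $\theta$, so the lemma says nothing about a distribution chosen to suit the channel. For instance, the distribution that maximizes $\min\{I(X;Y[1]),I(X;Y[2])\}$ often makes the two terms equal. In this section $K=2$, and we break such ties by using different distributions in the two halves of the chain.

\subsection{Varying the Distribution along the Chain}

Let $\Theta$ be the set of input distributions with the same supports as $\theta$. It is a product of open simplices, and each $f_k(\cJ)$ is smooth on it. All gradients are taken within $\Theta$.

Fix $\bR\in\cR(\theta)$. For each receiver $k$, choose a maximal nested sequence of tight sets $\emptyset=\cC_0\subset\dots\subset\cC_s$. Call the sets $\cG_i=\cC_i\setminus\cC_{i-1}$ the \emph{groups} of $k$, and put
\begin{equation}\label{eq:group}
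\begin{split}
h_k(\cG_i)&=f_k(\cC_i)-f_k(\cC_{i-1})\\
&=I\bigl(X[\cG_i];Y[k]\bigm|X[\cD_k\setminus\cC_i],Q\bigr).
\end{split}
\end{equation}
Extend $h_k$ additively to unions of groups. We regard it as a function of the input distribution and the channel. At the given point, $h_k(\cG_i)=R(\cG_i)$.

\begin{lemma}\label{lem:grad}
The indicators of the groups of $k$ form a basis of $\cL_k$. The linear map $\Lambda_k$ on $\cL_k$ defined by $\Lambda_k(\one_{\cG_i})=\nabla h_k(\cG_i)$ satisfies $\Lambda_k(\one_\cJ)=\nabla f_k(\cJ)$ for every set $\cJ$ that is tight at $k$.
\end{lemma}

The proof is in the Appendix. Call the pair $(\theta,\bR)$ \emph{stationary} if there is a nonzero vector $v\ge0$ in $\cL_1\cap\cL_2$ with $\Lambda_1(v)=\Lambda_2(v)$. This describes a tie that no change of distribution breaks to first order.

\begin{theorem}\label{thm:ties}
Let $K=2$, and suppose that $(\theta,\bR)$ is not stationary. Assume a $(1-1/\mu,N^{1/4},\epsilon)$-supply for all binary sources, where $\mu\ge2$. Then there are codes of length $N$ with rates at least
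\[
R_j-\tO\bigl(N^{-1/(\mu+1/2)}\bigr),
\]
error probability $O(N\epsilon)$ and complexity $\tO(N)$. In particular, $\bR$ is achieved with scaling exponent $5/2$.
\end{theorem}
\begin{IEEEproof}
For each tangent vector $\xi$ of $\Theta$ there exist $p,q\in\R^m$ with
\begin{equation}\label{eq:pq}
\begin{aligned}
\langle v,p\rangle&=\Lambda_1(v)\cdot\xi &&(v\in\cL_1),\\
\langle v,q\rangle&=\Lambda_2(v)\cdot\xi &&(v\in\cL_2).
\end{aligned}
\end{equation}
The differences $p-q$, over all solutions $(\xi,p,q)$, form a linear space $\cV$. Let $v\in\cV^\perp$. Taking $\xi=0$ shows that $v\in\cL_1\cap\cL_2$. Taking arbitrary $\xi$ then shows that $\Lambda_1(v)=\Lambda_2(v)$. By hypothesis, $\cV^\perp$ therefore contains no nonzero nonnegative vector. By Gordan's theorem of the alternative, $\cV$ contains a strictly positive vector. Fix a solution of \eqref{eq:pq} with $p-q\ge\one$.

Use the distribution $\theta^+=\theta+\Delta\xi$ in the first half of the chain and $\theta^-=\theta-\Delta\xi$ in the second. Put
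\[
\bF^\pm=\bR\pm\Delta p-c\Delta^2\one,\qquad
\bB^\pm=\bR\pm\Delta q-c\Delta^2\one .
\]
If $c$ is a large constant and $\Delta$ is small, then $\bF^\pm\in\cR_1(\theta^\pm)$ and $\bB^\pm\in\cR_2(\theta^\pm)$. For tight sets this follows from \eqref{eq:pq}, Lemma~\ref{lem:grad} and Taylor's theorem. For the other sets it follows by continuity.

Let $\beta=1-1/\mu$. Lemmas~\ref{lem:one}--\ref{lem:geo} give a chain serving both receivers, with rate $\bR-c\Delta^2\one$ and excess
\[
\tO\bigl(\Delta^{\beta-1}N^\beta+N^{1/4}/\Delta\bigr).
\]
By Lemma~\ref{lem:channel}, the total loss in rate is
\[
\tO\bigl(\Delta^2+(\Delta N)^{-1/\mu}+N^{-3/4}/\Delta\bigr).
\]
Take $\Delta=N^{-1/(2\mu+1)}$. The first two terms equal $N^{-2/(2\mu+1)}$, and the third is smaller. The chain uses $\tO(1/\Delta)$ binary codes, which bounds the error probability. The last assertion follows from Lemma~\ref{lem:supply}(a).
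\end{IEEEproof}

\subsection{Almost Every Channel}

To include auxiliary variables, we let the users act on the physical channel through a map. Thus $W_1$ and $W_2$ have a common input $Z$, and $Z=\chi(X[1],\dots,X[m])$. A \emph{configuration} is a choice of $m$, the alphabets of $Q$ and of the users, the map $\chi$ and the decoding sets.

\begin{lemma}\label{lem:sard}
Fix the physical alphabets and $W_2$.

(a) For each configuration and each $\theta$, for almost every $W_1$, all points of $\cR(\theta)$ are transversal.

(b) For almost every $W_1$, no configuration has a stationary pair $(\theta,\bR)$.
\end{lemma}
\begin{IEEEproof}
Let $v\in\cL_1\cap\cL_2$ be nonzero. Write $v=\sum_i\lambda_i\one_{\cE_i}$, where the $\lambda_i$ are its distinct nonzero values. By Lemma~\ref{lem:grad}, each $\cE_i$ is a union of groups for both receivers. Hence
\begin{equation}\label{eq:tie}
h_1(\cE_i)=h_2(\cE_i)=R(\cE_i)>0 .
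\end{equation}
There are countably many choices of the configuration, the supports, the two nested sequences and the sets $\cE_i$. It suffices to treat one such choice.

Let $U$ be the channel whose output is uniform and independent of its input. Every other channel with positive entries lies on a ray
\[
W_1=(1-t)U+tW^\circ,\qquad 0<t<1,
\]
where $W^\circ$ is on the boundary of the set of channels. By \eqref{eq:group}, $h_1(\cE_i)$ is a sum of conditional mutual informations. It is therefore convex in $t$ and vanishes at $t=0$. Wherever it is positive,
\begin{equation}\label{eq:mono}
\partial_th_1(\cE_i)\ge h_1(\cE_i)/t>0 .
\end{equation}
For fixed $\theta$, the equality $h_1(\cE_i)=h_2(\cE_i)>0$ thus holds for at most one $t$ on each ray. Integrating over the rays proves (a).

For (b), consider on a fixed ray the smooth function
\[
\Psi(\theta,\lambda,t)=\sum_i\lambda_i\bigl(h_1(\cE_i)-h_2(\cE_i)\bigr),
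\]
where $\theta\in\Theta$ and the $\lambda_i$ are now real variables. The set on which $\Psi=0$ and $\partial_t\Psi\ne0$ is a smooth manifold.

At a stationary pair all $\lambda_i$ are positive. By \eqref{eq:tie} we have $\Psi=0$ and $\nabla_\lambda\Psi=0$, and by \eqref{eq:mono} we have $\partial_t\Psi>0$. Moreover $\nabla_\theta\Psi=\Lambda_1(v)-\Lambda_2(v)=0$. So $(\theta,\lambda,t)$ is a critical point of the coordinate function $t$ on this manifold. By Sard's theorem, the critical values of $t$ have measure zero.

Over all rays, the channels that admit such a critical point form a projection of a set defined by continuous equations and strict inequalities. This projection is $\sigma$-compact, hence measurable. It meets every ray in a null set, so it has measure zero.
\end{IEEEproof}

The Han--Kobayashi scheme \cite{HK} is a configuration with $m=4$. Each sender combines a private and a common user through a map. Each receiver decodes both common users and its own private user. The rate of a sender is the sum of the rates of its two users. A dependence of the maps on $Q$ can be absorbed into the private inputs. The Han--Kobayashi region is the set of rate pairs obtained from $\cR(\theta)$ over all such configurations and all $\theta$.

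In a compound MAC with two receivers, both receivers decode all users. Its capacity region is $\bigcup_\theta\cR(\theta)$ \cite{Ahlswede74}.

\begin{corollary}\label{cor:HK}
(a) For almost every two-user interference channel, every point of the Han--Kobayashi region is achieved with scaling exponent $5/2$. If the auxiliary variables and maps are fixed in advance, then for almost every channel the corresponding region is achieved with scaling exponent $2$.

(b) For almost every compound MAC with two receivers, every point of the capacity region is achieved with scaling exponent $5/2$. This includes the compound capacity of almost every pair of point-to-point channels.
\end{corollary}
\begin{IEEEproof}
The statements with exponent $5/2$ follow from Lemma~\ref{lem:sard}(b) and Theorem~\ref{thm:ties}. The statement with exponent $2$ follows from Lemma~\ref{lem:sard}(a) and the last assertion of Corollary~\ref{cor:main}.
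\end{IEEEproof}

\section{Related Works and Comparisons}\label{sec:related}

\subsection{Polar Coding for Networks}

The closest earlier work is \cite{WS}, which achieves the same regions; see also \cite{ZLCT}. There the alignment of the receivers is repeated until the fraction of incompatible indices is small. The number of equal blocks therefore grows as the gap shrinks, and the accounting in \eqref{eq:old} gives exponent $3$ at best. We are not aware of an earlier efficient construction with a smaller exponent for these regions.

In \cite{MELK,Arikan2}, the freedom to move along the dominant face is used to reach a target point without time-sharing. We use that freedom to visit two points on opposite sides of the target, so that one receiver has the shorter syndrome in each half of the chain. Unlike those schemes, ours does use time-sharing, in Lemma~\ref{lem:one}.

\subsection{Chaining}

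Lemma~\ref{lem:chain} is a syndrome form of a known idea. Decoding one chain in opposite directions is due to Hassani and Urbanke \cite{HU}, and related constructions appear in \cite{SV,SW,MHSU}. The use of syndromes for source coding with side information goes back to Wyner \cite{Wyner}. Assembling network codes from point-to-point linear codes as black boxes is the approach of \cite{GGWK}. Blocks of geometrically decreasing length are familiar from coding with feedback \cite{OW}.

The new steps here are the two-sided geometric schedule of Lemma~\ref{lem:geo}, the use of transversality to make it free of rate loss, and the variation of the input distribution in Section~\ref{sec:ties}.

\section{Concluding Remarks}\label{sec:conc}

For a fixed input distribution and almost every network, serving several receivers costs nothing in scaling exponent. The reduction uses the single-user codes only through their syndromes, so better point-to-point linear codes carry over directly.

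Three limitations remain. First, the exceptional set contains natural examples, such as two different symmetric channels of equal capacity, and our constants may deteriorate near this set. Second, we do not prove that the exponent $5/2$ is optimal for efficient codes, and we treat ties only for two receivers. Third, the frozen values are fixed by averaging, and we make no claim about the complexity of a deterministic construction.

\begin{thebibliography}{99}

\bibitem{Arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

\bibitem{GX}
V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

\bibitem{HAU}
S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

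\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.

\bibitem{GRY}
V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar{\i}kan meets Shannon: Polar codes with near-optimal convergence to channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~5, 2022; arXiv:1911.03858.

\bibitem{WD}
H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes' durability,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~3, 2021; arXiv:1912.08995.

\bibitem{STY}
E.~\c{S}a\c{s}o\u{g}lu, E.~Telatar, and E.~Yeh, ``Polar codes for the two-user multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

\bibitem{AT}
E.~Abbe and E.~Telatar, ``Polar codes for the $m$-user multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{Arikan2}
E.~Ar{\i}kan, ``Polar coding for the Slepian--Wolf problem based on monotone chain rules,'' in \emph{Proc. IEEE ISIT}, 2012.

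\bibitem{MELK}
H.~Mahdavifar, M.~El-Khamy, J.~Lee, and I.~Kang, ``Achieving the uniform rate region of general multiple access channels by polar coding,'' \emph{IEEE Trans. Commun.}, vol.~64, no.~2, 2016; arXiv:1307.2889.

\bibitem{WS}
L.~Wang and E.~\c{S}a\c{s}o\u{g}lu, ``Polar coding for interference networks,'' arXiv:1401.7293, 2014.

\bibitem{HK}
T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

\bibitem{HU}
S.~H. Hassani and R.~Urbanke, ``Universal polar codes,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{SW}
E.~\c{S}a\c{s}o\u{g}lu and L.~Wang, ``Universal polarization,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{MHSU}
M.~Mondelli, S.~H. Hassani, I.~Sason, and R.~Urbanke, ``Achieving Marton's region for broadcast channels using polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, 2015.

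\bibitem{BEK}
B.~Bandemer, A.~El~Gamal, and Y.-H. Kim, ``Optimal achievable rates for interference networks with random codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, 2015.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\bibitem{Ahlswede74}
R.~Ahlswede, ``The capacity region of a channel with two senders and two receivers,'' \emph{Ann. Probab.}, vol.~2, no.~5, 1974.

\bibitem{ZLCT}
M.~Zheng, C.~Ling, W.~Chen, and M.~Tao, ``Polar coding strategies for the interference channel with partial-joint decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.

\bibitem{SV}
E.~\c{S}a\c{s}o\u{g}lu and A.~Vardy, ``A new polar coding scheme for strong security on wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{Wyner}
A.~D. Wyner, ``Recent results in the Shannon theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~1, 1974.

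\bibitem{GGWK}
N.~Ghaddar, S.~Ganguly, L.~Wang, and Y.-H. Kim, ``A Lego-brick approach to coding for network communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~2, 2024.

\bibitem{OW}
J.~M. Ooi and G.~W. Wornell, ``Fast iterative coding techniques for feedback channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~7, 1998.

\end{thebibliography}

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:supply}]
A binary source defines the symmetric channel $u\mapsto(Y,u\oplus X)$, of capacity $1-H(X|Y)$. Take a polar code for it, which by symmetry may be assumed linear. Let $G$ be its inverse transform, with the frozen coordinates first. Given these coordinates of $GX_1^n$, the decoder draws a uniform word $x'$ with the same syndrome. Then $c=x'\oplus X_1^n$ is a uniform codeword independent of $(X_1^n,Y_1^n)$, and $(Y_1^n,x')$ is the channel output for $c$. Decoding $c$ recovers $X_1^n$. So Theorem~\ref{thm:cited} gives source codes whose lengths are powers of $\ell$.

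(a) Split $n$ into powers of $\ell$ according to its base-$\ell$ expansion. Code the pieces of length at least $N^{1/4}$, and include the shorter pieces in the syndrome uncoded. Summing geometric series gives redundancy $O(n^{1/2+\alpha}+N^{1/4})$. There are $O(\log N)$ coded pieces, so the error bound holds after decreasing $\gamma$.

(b) For $s\in[1-\rho,1]$ we have
\[
\frac{\pi}{s}+2\Bigl(1-\frac{1-\rho}{s}\Bigr)=2-\frac{2-2\rho-\pi}{s}<1 .
\]
Hence there are $\pi',\rho'>0$ with $\pi'+2\rho'<1$, $s\pi'>\pi$ and $s(1-\rho')<1-\rho$. The same pair works in a neighborhood of $s$. By compactness, finitely many pairs cover the interval, with a uniform margin in the last two inequalities.

While the remaining length is $N^s$ with $s\ge1-\rho$, choose a pair for $s$ and code the longest piece whose length is a power of the corresponding $\ell$. For some fixed $\eta>0$, this piece has redundancy at most $N^{1-\rho-\eta}$ and error probability at most $\exp(-N^{\pi+\eta})$. Each step removes a constant fraction of the remaining length, so there are $O(\log N)$ steps. Include the last positions, at most $N^{1-\rho}$ in number, in the syndrome uncoded.
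\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:grad}]
We omit the index $k$. If $\cJ$ and $\cJ'$ are tight, then \eqref{eq:region} and submodularity give
\begin{align*}
R(\cJ)+R(\cJ')&=R(\cJ\cup\cJ')+R(\cJ\cap\cJ')\\
&\le f(\cJ\cup\cJ')+f(\cJ\cap\cJ')\\
&\le f(\cJ)+f(\cJ').
\end{align*}
Equality holds throughout, so the union and the intersection are tight. The difference between the last two lines is nonnegative on $\Theta$ and vanishes at $\theta$. Its gradient therefore vanishes at $\theta$:
\begin{equation}\label{eq:modular}
\nabla f(\cJ\cup\cJ')+\nabla f(\cJ\cap\cJ')=\nabla f(\cJ)+\nabla f(\cJ').
\end{equation}

Let $\cJ$ be tight. By maximality, $\cJ\subseteq\cC_s$, and the tight set $(\cJ\cap\cC_i)\cup\cC_{i-1}$ equals $\cC_{i-1}$ or $\cC_i$. Thus $\cJ$ is a union of groups. Conversely, $\one_{\cG_i}=\one_{\cC_i}-\one_{\cC_{i-1}}$ lies in $\cL$. Since the groups are disjoint, their indicators form a basis.

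Apply \eqref{eq:modular} to $\cJ\cap\cC_i$ and $\cC_{i-1}$. It shows that $\nabla f(\cJ\cap\cC_i)-\nabla f(\cJ\cap\cC_{i-1})$ equals $\nabla h(\cG_i)$ if $\cG_i\subseteq\cJ$, and is zero otherwise. Summing over $i$ gives $\nabla f(\cJ)=\Lambda(\one_\cJ)$.
\end{IEEEproof}

\end{document}
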